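\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\roi}{\mathcal O}
\newcommand{\Ab}{A^{\square}}
\newcommand{\Ao}{A^{\square(1)}}
\newcommand{\Ai}{A_\infty}
\newcommand{\txi}{\widetilde\xi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\pid}[1]{\langle #1\rangle}
\newcommand{\hsum}{\mathop{\widehat\bigoplus}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\conv}{\mathrm{conv}}
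\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\BKF}{BKF}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\qMIC}{qMIC}
\DeclareMathOperator{\qHIG}{qHIG}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Generalised representations, q-connections and prismatic crystals:\\ a short proof of the Morrow--Tsuji equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrow and Tsuji identified relative Breuil--Kisin--Fargues modules with prismatic F-crystals, by way of small generalised representations, q-connections and q-Higgs fields. We give a short proof of the whole chain of equivalences, including the versions without Frobenius. It rests on linear algebra for the generators of the Galois group, and needs no group cohomology, no approximation of cocycles and no Poincar\'e lemma.
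\end{abstract}

\tableofcontents

\section*{Introduction}
The purpose of this paper is to give a short proof of the main theorem of Morrow--Tsuji \cite{MT}, which compares the natural categories of coefficients for $A_{\inf}$-cohomology. No result of \cite{MT} is used. We rely only on foundational facts from \cite{BMS,BS,Sch}, which are stated where they are needed.

Let $\roi$ be the ring of integers of a perfectoid field of characteristic $0$ which contains a compatible system $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive $p$-power roots of unity. In $A:=A_{\inf}=W(\roi^\flat)$ put
\[q=[\epsilon],\quad \mu=q-1,\quad \mu_r=q^{1/p^r}-1,\quad \xi_r=\mu/\mu_r,\quad \xi=\xi_1,\quad \txi=\phi(\xi).\]
Let $\fX$ be a smooth $p$-adic formal $\roi$-scheme, with generic fibre $X$ and with base change $\fX^{(1)}$ along $\phi:A/\xi\to A/\txi$. Locally $\fX=\Spf R$, where $R$ is \emph{small}: it is the $p$-adic completion of an \'etale $\roi[T_1^{\pm1},\dots,T_d^{\pm1}]$-algebra. Fix such a framing. Extracting all $p$-power roots of the $T_i$ and completing gives a perfectoid ring $R_\infty$, acted on by $\Gamma=\bb Z_p(1)^d$ with its basis $\gamma_1,\dots,\gamma_d$ determined by $\epsilon$. There are three $\Gamma$-stable rings
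\[\Ao:=\phi(\Ab)\ \subseteq\ \Ab\ \subseteq\ \Ai:=W(R_\infty^\flat),\]
where $\Ab$ is the $(p,\mu)$-adically complete lift of $R$ which is formally \'etale over $A[U_1^{\pm1},\dots,U_d^{\pm1}]$, and $U_i=[T_i^\flat]$. The categories of \cite{MT} are the following.

\begin{definition}\label{def}
\begin{enumerate}[(a)]
\item For $B$ one of the three rings, $\Rep_\Gamma(B)$ consists of the finite projective $B$-modules with a continuous semi-linear $\Gamma$-action. An object $M$ is \emph{trivial modulo} $b\in A$ if there is an equivariant isomorphism $M/b\cong Q\otimes_{(B/b)^\Gamma}B/b$ for some finite projective $(B/b)^\Gamma$-module $Q$; necessarily $Q=(M/b)^\Gamma$. The superscripts $\mu$ and $<\!\mu$ select the objects which are trivial modulo $\mu$, resp.\ modulo every $\xi_r$.
\item $\qMIC(\Ab)$, resp.\ $\qHIG(\Ao)$, consists of the finite projective modules over $\Ab$, resp.\ $\Ao$, with commuting $A$-linear operators $\partial_1,\dots,\partial_d$ such that
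\[\partial_i(fv)=\gamma_i(f)\partial_i(v)+\tfrac{\gamma_i(f)-f}{\mu}v.\]
These are the logarithmic coordinates of a flat \emph{q-connection}, resp.\ \emph{q-Higgs field}. An object is \emph{quasi-nilpotent} if each $U_i^{-1}\partial_i$, resp.\ each $\partial_i$, is locally nilpotent modulo $(p,\mu)$. The subscript $\conv$ selects these objects.
\item $\CR(\fX^{(1)})$ consists of the crystals of finite projective modules on the prismatic site of $\fX^{(1)}$ over $(A,\txi)$.
\item Let $\bb A=W(\widehat\roi_X^{\flat+})$ and $\nu:X_{\text{pro\'et}}\to\fX_{\text{Zar}}$. Then $\BKF(\fX)$ consists of the locally finite free $\bb A$-modules $\bb M$ which are trivial modulo every $\xi_r$. This means that $\nu_*(\bb M/\xi_r)$ is locally finite free over $\nu_*(\bb A/\xi_r)$ and that its pullback to $\bb A/\xi_r$ maps isomorphically to $\bb M/\xi_r$.
\item A \emph{Frobenius structure} on an object $M$ of any of these categories is an isomorphism $(\phi^*M)[1/\txi]\cong M[1/\txi]$ respecting the given structure.
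\end{enumerate}
\end{definition}

For $\fX=\Spf R$, with pro-\'etale cover $X_\infty\to X$ defined by $R_\infty$, these categories fit into a diagram
\begin{equation}\label{diagram}
\xymatrix@C=1.5cm@R=0.6cm{
\BKF(\fX)\ar[r]^-{H^0(X_\infty,-)}&\Rep_\Gamma^{<\mu}(\Ai)&\CR(\fX^{(1)})\ar[d]^{\cF\mapsto\cF(\Ao)}\\
&\Rep_\Gamma^{\mu}(\Ai)\ar@{^(->}[u]&\qHIG(\Ao)\ar[d]^{-\otimes\Ab}\\
&\Rep_\Gamma^\mu(\Ab)\ar[u]^{-\otimes\Ai}\ar[r]^-{\partial_i=(\gamma_i-1)/\mu}&\qMIC(\Ab).}
\end{equation}
The next statement collects Theorems 1.13, 1.14, 3.2, 5.14, 5.15 and 5.17 of \cite{MT}.

\begin{theorem}[Morrow--Tsuji]\label{main}
\begin{enumerate}[(i)]
\item The four functors of (\ref{diagram}) joining $\BKF(\fX)$ to $\qMIC(\Ab)$ are equivalences.
\item The other two functors induce equivalences $\CR(\fX^{(1)})\simeq\qHIG_\conv(\Ao)\simeq\qMIC_\conv(\Ab)$.
\item On objects with Frobenius structure, all six functors are equivalences.
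\item For any smooth $p$-adic formal $\roi$-scheme $\fX$ there is a natural fully faithful functor $\CR(\fX^{(1)})\to\BKF(\fX)$, which agrees with (\ref{diagram}) on framed affine opens. It induces an equivalence between the objects with Frobenius structure, that is, between prismatic F-crystals and relative Breuil--Kisin--Fargues modules.
\end{enumerate}
\end{theorem}

Each of the three substantial functors is inverted by a formula.

In Section \ref{s1} we descend $M\in\Rep_\Gamma^{<\mu}(\Ai)$ to $\Ab$ by taking the vectors $v$ such that $(\gamma_i-1)^jv\in\mu^jM$ for all $i,j$. These are found by solving one linear fixed point equation. Triviality modulo $\xi_r$ gives a solution whose denominator is a power of $\mu_r$. The solution is unique, so the denominator disappears as $r\to\infty$. This single argument replaces the cocycle approximations (integrally and modulo $p$), the cohomology computations over $W(R_\infty)$ and the glueing of \cite[\S\S1.2--1.3]{MT}.

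In Section \ref{s2} we descend a quasi-nilpotent q-connection to $\Ao$ by taking a generalised eigenspace of the $\partial_i$. Unlike the filtration argument of \cite[\S2.3]{MT}, this needs no Frobenius structure.

In Section \ref{s3} we observe that the self-products of $\Ab$ in the prismatic site are rings of functions on powers of $\bb N^d$. A descent datum is then just the Newton interpolation series of the orbit maps $m\mapsto\gamma^mv$, and its cocycle condition is the identity $\gamma^m\gamma^{m'}=\gamma^{m+m'}$. The q-Higgs case follows by substituting a $p$-th root of unity in this series, so the second family of prismatic envelopes computed in \cite[\S3.4]{MT} is not needed.

Section \ref{s4} passes to the pro-\'etale site and completes the proof. The applications in \cite{MT} to crystalline period rings, $p$-divisible groups and cohomology are not discussed here.

\begin{remark}[Earlier work]
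Versions of part (ii) over more general bases are due to Chatzistamatiou \cite{Ch}, to Gros--Le~Stum--Quir\'os \cite{GLQ} in dimension one, and to Tsuji \cite{Ts}; see Liu \cite{Liu} for a stacky treatment of related crystals. Diao--Duan--Yao \cite{DDY} extend the comparison with Breuil--Kisin--Fargues modules to log formal schemes.

Several ideas below are borrowed. Decompletion by analytic vectors is due to Berger--Colmez \cite{BC}, and in integral settings to Berger--Rozensztajn \cite{BR} and Porat \cite{Po}. Lemma \ref{perron} is the Lyapunov--Perron construction of an invariant subspace, applied with Tate's bound on $(\gamma-1)^{-1}$, and the rings $A[p/\mu_r]$ are modelled on those of Cherbonnier--Colmez \cite{CC}. Section \ref{s2} is a q-analogue of Katz's proof of Cartier descent \cite[Thm.~5.1]{Ka}. The group $G$ of Section \ref{s3} appears in Bhatt--Lurie \cite[\S2.6]{BL} and Drinfeld \cite[\S5]{Dr}. The q-divided powers go back to Pridham \cite{Pr}, and our proof of their integrality follows Ansch\"utz--Le~Bras \cite[\S4]{ALB}. Describing crystals by q-Taylor series is the method of \cite{GLQ}. Finally, Lemmas \ref{frob} and \ref{acyclic} are condensed forms of arguments in \cite{MT}, where the global functor is defined and where the absence of almost zero elements is also exploited. What appears to be new is the treatment of the condition $<\!\mu$ by uniqueness of analytic vectors (Proposition \ref{onevar}) and the deduction of the q-Higgs case in \S\ref{ss33}.
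\end{remark}

\subsection*{Notation}
We write $[n]_q=(q^n-1)/(q-1)$, so that $\txi=[p]_q$, and $\fa=(p,\mu)$. Unless specified otherwise, topologies and completions are $\fa$-adic; replacing $\mu$ by $\mu_r$, $\xi_r$ or $\txi$ gives the same topology. ``Complete'' includes separated. Note that $\xi_r\equiv p^r\bmod\mu_r$. The maximal ideal of $\roi^\flat$ is $\fm^\flat$. We use the following standard facts \cite[\S3, Lem.~8.10, \S9.2]{BMS}.
\begin{enumerate}[(N1)]
\item $\Ai=\hsum_k\Ab U^k$, where $k$ runs over $(\bb Z[\frac1p]\cap[0,1))^d$ and $\gamma_i(U^k)=q^{k_i}U^k$. The group $\Gamma$ acts trivially on $\Ab/\mu$, and $R_\infty^\Gamma=R$.
\item $\Ao$ is formally \'etale over $A[U_1^{\pm p},\dots,U_d^{\pm p}]$, and $\Ab=\bigoplus_{0\le j_i<p}\Ao U^j$. Applying $\phi$ to (N1) shows that $\Gamma$ acts trivially on $\Ao/\txi\mu$. We identify $R^{(1)}=R\otimes_{A,\phi}A$ with $\Ao/\txi$.
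\item $\Ai$ is complete and $p$-torsion-free, and each $\Ai/p^n$ is $\mu$-torsion-free and $\mu$-adically complete. The $\roi/p$-module $R/p$ is free, hence so is $R_\infty/p$.
\item For a perfectoid $\roi$-algebra $S$ there are natural isomorphisms $W(S^\flat)/\xi_r\cong W_r(S)$, compatible with restriction in $r$. In particular $(\Ai/\xi_r)^\Gamma=W_r(R)$.
\end{enumerate}

\section{Small generalised representations and their analytic vectors}\label{s1}
For $M\in\Rep_\Gamma(\Ai)$ put
\[M^\an_i:=\{v\in M:(\gamma_i-1)^jv\in\mu^jM\text{ for all }j\ge0\},\qquad M^\an:=\bigcap_{i=1}^dM_i^\an.\]
In this section we prove the following.

\begin{theorem}\label{descent}
If $M\in\Rep_\Gamma^{<\mu}(\Ai)$, then $M^\an\in\Rep_\Gamma^\mu(\Ab)$ and $M^\an\otimes_{\Ab}\Ai=M$. If $N\in\Rep^\mu_\Gamma(\Ab)$, then $(N\otimes_{\Ab}\Ai)^\an=N$. Consequently
\[\Rep_\Gamma^\mu(\Ab)\simeq\Rep_\Gamma^\mu(\Ai)=\Rep_\Gamma^{<\mu}(\Ai).\]
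\end{theorem}

The last line follows from the first two, since triviality modulo $b$ is preserved by base change and implies triviality modulo any divisor of $b$.

\subsection{Three lemmas}

\begin{lemma}\label{perron}
Let $\Lambda$ be a ring, $s,t\in\Lambda$, and $c=st$. Let $L=L'\oplus L''$ be a $t$-adically complete, $c$-torsion-free $\Lambda$-module, with projection $\pr$ onto $L'$. Let $D_0$ be an endomorphism of $L$ which kills $L'$ and preserves $L''$, and suppose that $\rho D_0=D_0\rho=s$ on $L''$ for some endomorphism $\rho$ of $L''$. Let $D,g$ be endomorphisms of $L$ with
\[g\equiv1\bmod t,\qquad Dg\equiv gD_0\bmod c.\]
Then $\pr$ maps $S:=\{v\in L:D^jv\in c^jL\text{ for all }j\ge0\}$ bijectively onto $L'$, and $v\equiv\pr(v)\bmod t$ for $v\in S$.
\end{lemma}
\begin{proof}
Suppose first that $g=1$, and write $D=D_0+cT$. An element $v_0\in S$ is the same as a sequence $(v_j)_{j\ge0}$ in $L$ with $Dv_j=cv_{j+1}$. Writing $v_j=a_j+b_j\in L'\oplus L''$, these equations are equivalent to
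\[a_{j+1}=\pr(Tv_j),\qquad b_j=t\rho\big(b_{j+1}-(1-\pr)Tv_j\big).\]
The first family expresses each $a_j$ recursively as a linear function of $a_0$ and $b=(b_j)_j$. The second family then takes the form $b=t\Phi(b)+t\Psi(a_0)$ with $\Phi,\Psi$ linear. As $(L'')^{\bb N}$ is $t$-adically complete, $1-t\Phi$ is invertible. So each $a_0\in L'$ gives exactly one solution $b$, and it is divisible by $t$.

In general $g$ is invertible, and the previous case applies to $g^{-1}Dg$. Hence $S$ is the image of an injective linear map $\sigma:L'\to L$ which is congruent to the inclusion modulo $t$. Then $\pr\circ\sigma\equiv1\bmod t$ is an automorphism of $L'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{almost}
Let $\bar M=M/p^n$ for a finite projective $\Ai$-module $M$, and let $e\ge1$. Then $\bigcap_r\mu_r^{-e}\bar M=\bar M$ inside $\bar M[1/\mu]$.
\end{lemma}
\begin{proof}
We must show that no non-zero element of $\bar M[1/\mu]/\bar M$ is killed by all the $\mu_r^e$. This property passes to submodules and extensions, so we may assume that $\bar M=R_\infty^\flat$. The $\mu_r^e$ generate $\fm^\flat$. An element killed by them therefore lies in $\xi^{-1}R_\infty^\flat/R_\infty^\flat\cong R_\infty/p$, which is free over $\roi/p$. But no non-zero element of $\roi/p$ is killed by the maximal ideal, because the value group is dense.
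\end{proof}

\begin{lemma}\label{frames}
Let $M\in\Rep_\Gamma^{<\mu}(\Ai)$. There are a finite projective $\Ab$-submodule $P\subseteq M$ with $P\otimes_{\Ab}\Ai=M$, and $\Ai$-linear automorphisms $g_r\equiv1\bmod\xi$ of $M$, such that $\Gamma$ fixes each element of $g_r(P)$ modulo $\xi_r$ for all $r\ge1$.
\end{lemma}
\begin{proof}
Put $Q_r=(M/\xi_r)^\Gamma$. By (N4) it is a finite projective $W_r(R)$-module, and by (N1) it is an $\Ab$-submodule of $M/\xi_r$. Taking invariants in $M/\xi=Q_r\otimes_{W_r(R)}R_\infty$ gives $Q_1=Q_r\otimes_{W_r(R)}R$, so $Q_r\to Q_1$ is surjective.

Lift $Q_1$ to a finite projective $\Ab$-module $P$. By projectivity, $P\to Q_1$ lifts first to $Q_r$ and then to an $\Ab$-linear map $P\to M$. The induced maps $g_r:P\otimes_{\Ab}\Ai\to M$ all reduce modulo $\xi$ to the same isomorphism, so they are isomorphisms. Use $g_1$ to identify source and target.
\end{proof}

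\subsection{Proof of Theorem \ref{descent}}
Fix $M$, $P$ and $g_r$ as in Lemma \ref{frames}, so that $M=\hsum_kPU^k$. Let $\pr_i$ denote the projection, of $M$ or of $\Ai$, onto the terms with $k_i=0$. Put $\fb=(p,\mu_2)$.

\begin{proposition}\label{onevar}
The map $\pr_i:M_i^\an\to\pr_i(M)$ is bijective, and $v\equiv\pr_i(v)\bmod\fb M$ for $v\in M_i^\an$.
\end{proposition}
\begin{proof}
Let $D=\gamma_i-1$, and let $D_0$ be the endomorphism of $M$ which multiplies $PU^k$ by $q^{k_i}-1$. If $k_i$ has exact denominator $p^l>1$, then $q^{k_i}-1$ is a unit multiple of $\mu_l$, and so divides $\mu_1$. Let $\rho$ be the endomorphism of $\ker(\pr_i)$ which multiplies $PU^k$ by $\mu_1/(q^{k_i}-1)$.

Fix $n\ge1$ and put $\bar M=M/p^n$. We have $Dg_r\equiv g_rD_0\bmod\xi_r$ on each $PU^k$, by the choice of $g_r$. Since the ideal $(p^n,\xi_r)$ is open, this congruence holds on all of $\bar M$. For $r\ge2$ set
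\[\Lambda_r=A[p/\mu_r]\subseteq A[1/\mu],\qquad L_r=\Lambda_r\bar M\subseteq\bar M[1/\mu],\qquad t_r=\xi/\mu_r.\]
Here $t_r\in\Lambda_r$ because $\xi\equiv p\bmod\mu_1$. We have $\xi_r=\mu_1t_r$ and
\begin{equation}\label{sandwich}
\bar M\subseteq L_r\subseteq\mu_r^{-n}\bar M,\qquad L_r\subseteq L_2.
\end{equation}

We check that $L_r$ is $t_r$-adically complete. Give $\bar M[1/\mu]$ the topology defined by the submodules $\mu^l\bar M$, for which it is complete. By (\ref{sandwich}), $L_r$ is open and bounded. Modulo $p$ we have $t_r=\mu^{1-1/p-1/p^r}$, and the exponent is at least $1/p^2$; thus
\begin{equation}\label{tsmall}
t_r\in\mu_2A+pA[1/\mu].
\end{equation}
As $p$ is nilpotent on $\bar M$, the submodules $t_r^lL_r$ tend to $0$. They are open because $\mu=t_r\mu_1\mu_r$. So they define the topology of $L_r$, as required.

Every $A$-linear endomorphism of $M$ induces a $\Lambda_r$-linear endomorphism of $L_r$, and $g_r\equiv1\bmod t_r$ on $L_r$. Lemma \ref{perron} therefore applies with $s=\mu_1$ and $t=t_r$. It shows that $\pr_i$ maps
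\[S_r:=\{v\in L_r:D^jv\in\xi_r^jL_r\text{ for all }j\ge0\}\]
bijectively onto $\pr_i(L_r)$. Note that $S_r\subseteq S_2$, since $\xi_2$ divides $\xi_r$.

Now let $x\in\pr_i(\bar M)$. Each $S_r$ contains an element above $x$, and by uniqueness in $S_2$ it is always the same element $v$. By (\ref{sandwich}), $\mu^{-j}D^jv\in\mu_r^{-j-n}\bar M$ for all $r$ and $j$. So, by Lemma \ref{almost}, $v$ belongs to
\[S:=\{v\in\bar M:D^jv\in\mu^j\bar M\text{ for all }j\ge0\}\subseteq S_2.\]
Hence $\pr_i:S\to\pr_i(\bar M)$ is bijective. Since each $\bar M$ is $\mu$-torsion-free, the inverse limit of the modules $S$ over $n$ is $M_i^\an$. This proves the first claim. For the second take $n=1$, so that $L_2=M/p$, and combine the congruence in Lemma \ref{perron} with (\ref{tsmall}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
The subring $B_i:=\pr_i(\Ai)$ satisfies $(\gamma_i-1)B_i\subseteq\mu B_i$, and by definition $(\gamma_i-1)M_i^\an\subseteq\mu M_i^\an$. By the Leibniz rule $B_iM_i^\an$ has the same property, so it is contained in $M_i^\an$. Thus $M_i^\an$ is a $B_i$-module, and it is clearly $\Gamma$-stable.

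The inverse of the bijection in Proposition \ref{onevar} is $B_i$-linear. It extends to an $\Ai$-linear endomorphism $h_i$ of $M=\pr_i(M)\otimes_{B_i}\Ai$, which is invertible since $h_i\equiv1\bmod\fb$. Hence $M=M_i^\an\otimes_{B_i}\Ai$. In this description
\[\pi_i:=\id\otimes\pr_i=h_i\pr_ih_i^{-1}\]
is a $\Gamma$-equivariant, $\Ab$-linear projection of $M$ onto $M_i^\an$, congruent to $\pr_i$ modulo $\fb$. Being equivariant, it preserves every $M_j^\an$. Therefore $\pi:=\pi_1\cdots\pi_d$ is a projection onto $M^\an$. It is congruent modulo $\fb$ to the projection $\pr:=\pr_1\cdots\pr_d$ onto $P$.

The map $u:=\pi\pr+(1-\pi)(1-\pr)$ is congruent to $1$ modulo $\fb$ and satisfies $u\pr=\pi u$. So it is an automorphism of $M$ carrying $P$ onto $M^\an$. It follows that $M^\an$ is finite projective over $\Ab$, and that $M^\an\otimes_{\Ab}\Ai\to M$ is an isomorphism, since it is one modulo $\fb$. Moreover $(\gamma_i-1)M^\an\subseteq M^\an\cap\mu M=\mu M^\an$, whence $M^\an\in\Rep_\Gamma^\mu(\Ab)$.

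If $M=N\otimes_{\Ab}\Ai$ with $N\in\Rep_\Gamma^\mu(\Ab)$, we may choose $P=N$ and $g_r=1$. Then $P\subseteq M^\an$, so $M^\an=u(P)=\pi(P)=N$.
\end{proof}

\section{q-connections and q-Higgs fields}\label{s2}
Let $B=\Ab$ or $\Ao$. The formula $\gamma_i=1+\mu\partial_i$ matches the operators of Definition \ref{def}(b) with commuting semi-linear operators $\gamma_i\equiv1\bmod\mu$. The latter satisfy $\gamma_i^{p^m}\equiv1\bmod\fa^{m+1}$, so they extend uniquely to a continuous action of $\Gamma$. As $\Gamma$ acts trivially on $B/\mu$, we obtain
\begin{equation}\label{dictionary}
\qMIC(\Ab)=\Rep_\Gamma^\mu(\Ab),\qquad\qHIG(\Ao)=\Rep_\Gamma^\mu(\Ao).
\end{equation}
The functors $-\otimes_{\Ao}\Ab$ and $\phi^*$ are given by base change of representations. The main result of this section is the local q-Simpson correspondence.

\begin{theorem}\label{simpson}
Base change is an equivalence $\qHIG_\conv(\Ao)\simeq\qMIC_\conv(\Ab)$. Its inverse is
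\[N\mapsto\{v\in N:\partial_i^nv\to0\text{ as }n\to\infty,\text{ for all }i\}.\]
\end{theorem}

\subsection{Generalised eigenspaces}
For $N\in\qMIC(\Ab)$ and $j\in\bb Z^d$, the Leibniz rule gives
\begin{equation}\label{shift}
\partial_i(U^jv)=U^j\big(q^{j_i}\partial_i+[j_i]_q\big)v.
\end{equation}
In particular $\partial_iU_i^{-n}=q^{-n}U_i^{-n}(\partial_i-[n]_q)$, and induction on $n$ yields
\begin{equation}\label{falling}
\partial_i^{\pid n}:=\prod_{l=0}^{n-1}(\partial_i-[l]_q)=q^{n(n-1)/2}\,U_i^n\,(U_i^{-1}\partial_i)^n.
\end{equation}
For $n\in\bb N^d$ put $\partial^{\pid n}=\prod_i\partial_i^{\pid{n_i}}$ and $|n|=\sum_in_i$.

\begin{lemma}\label{nilp}
For $N\in\qMIC(\Ab)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $N$ is quasi-nilpotent;
\item $\partial^{\pid n}v\to0$ as $|n|\to\infty$, for all $v\in N$;
\item each $\partial_i^p-\partial_i$ is locally nilpotent on $N/\fa$.
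\end{enumerate}
\end{lemma}
\begin{proof}
An $A$-linear operator which is locally nilpotent modulo $\fa$ is so modulo every $\fa^m$. Now use (\ref{falling}), the commutativity of the $\partial_i$, and the congruence $\partial_i^{\pid{pn}}\equiv(\partial_i^p-\partial_i)^n\bmod\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simpson}]
For $N\in\qMIC(\Ab)$ and $j\in\{0,\dots,p-1\}^d$, let $N(j)$ be the set of $v\in N$ such that $(\partial_i-j_i)^nv\to0$ for all $i$. The operator $q^{j_i}\partial_i+[j_i]_q-j_i$ differs from $\partial_i$ by an element of $\fa[\partial_i]$. So (\ref{shift}) shows that
\[N(j)=U^jN(0).\]
Furthermore $N(0)$ is an $\Ao$-module. Indeed, for $f\in\Ao$ we have $\partial_i^l(f)\in\txi^l\Ao$ by (N2), and
\[\partial_i^n(fv)=\sum_{l=0}^n\binom nl\gamma_i^{n-l}\partial_i^l(f)\,\partial_i^{n-l}(v).\]

Suppose that $N$ is quasi-nilpotent. By Lemma \ref{nilp}, $\prod_{a=0}^{p-1}(\partial_i-a)$ is locally nilpotent on each $N/\fa^m$, and its factors are pairwise comaximal. The Chinese remainder theorem, followed by passage to the limit over $m$, gives
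\[N=\bigoplus_jN(j)=\bigoplus_jU^jN(0)=N(0)\otimes_{\Ao}\Ab.\]
As a direct summand of $N$, the module $N(0)$ is finite projective over $\Ao$. So it lies in $\qHIG_\conv(\Ao)$.

Conversely, let $H\in\qHIG_\conv(\Ao)$ and $N=H\otimes_{\Ao}\Ab=\bigoplus_jU^jH$. Then $U^jH\subseteq N(j)$. Hence $N$ satisfies condition (c) of Lemma \ref{nilp}, and comparing the two decompositions gives $N(0)=H$.
\end{proof}

\subsection{Frobenius structures}

\begin{lemma}\label{frob}
Let $N$ be an object of $\qMIC(\Ab)$ or $\qHIG(\Ao)$. Then $\phi^*N$ is quasi-nilpotent. If $N$ admits a Frobenius structure, then $N$ is quasi-nilpotent.
\end{lemma}
\begin{proof}
Let $\Theta=\partial_i^{\pid p}$ in the first case and $\Theta=\partial_i$ in the second. By Lemma \ref{nilp}, quasi-nilpotence means that these operators are locally nilpotent modulo $\fa$. We claim that $\Theta(\phi^*N)\subseteq\txi\phi^*N$.

Since $\phi(\mu)=\txi\mu$, we have $\partial_i(v\otimes1)=\txi(\partial_iv\otimes1)$ in $\phi^*N$. In the second case the claim follows from $\partial_i(\Ao)\subseteq\txi\Ao$. In the first case $\phi^*N$ is spanned over $A$ by the $v\otimes U^j$ with $0\le j_l<p$, and by (\ref{shift}) $\partial_i$ acts on these as $[j_i]_q$ modulo $\txi$. This proves the claim.

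A Frobenius structure identifies $\phi^*N$ with a submodule $N'\subseteq N[1/\txi]$ such that $\txi^aN\subseteq N'\subseteq\txi^{-a}N$ for some $a\ge0$. Then $\Theta^{2a+1}N\subseteq\txi^{a+1}N'\subseteq\txi N$.
\end{proof}

\section{Prismatic crystals as interpolation series}\label{s3}
Let $\fX=\Spf R$. Write $\cS$ for the category of bounded prisms $(B,\txi B)$ over $(A,\txi)$ equipped with an $A$-algebra map $R^{(1)}\to B/\txi$; its opposite is the prismatic site. By (N2), $\Ao\to\Ab\to\Ai$ are $\Gamma$-equivariant morphisms in $\cS$. In this section we prove Theorem \ref{main}(ii) in the following form.

\begin{theorem}\label{crystals}
Evaluation at $\Ab$ and at $\Ao$ gives equivalences
\[\CR(\fX^{(1)})\simeq\qMIC_\conv(\Ab),\qquad\CR(\fX^{(1)})\simeq\qHIG_\conv(\Ao).\]
\end{theorem}

We need three facts about prisms.
\begin{enumerate}[(P1)]
\item Bounded prisms are complete, and a complete, completely flat $\delta$-algebra over a bounded prism is a bounded prism \cite[Lem.~3.7]{BS}. By flat descent, crystals of finite projective modules are the same as locally finite free sheaves for the completely faithfully flat topology \cite[Prop.~1.2]{GLQ}.
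\item Let $(B,\txi)$ be a bounded prism, and let $f_1(Z_1),\dots,f_e(Z_e)$ be monic polynomials over $B$. Give $B[Z_1,\dots,Z_e]$ the $\delta$-structure with $\delta(Z_i)=0$. There is a universal prism $B[Z]\{f_1/\txi,\dots,f_e/\txi\}^\wedge$ over this $\delta$-ring in which $\txi$ divides every $f_i$. It is completely flat over $B$, and its formation commutes with base change in $B$ \cite[Prop.~3.13]{BS}.
\item $\bb Z_p[Z]\{(Z^p-1)/p\}$ is the divided power envelope of the ideal $(Z-1)\subseteq\bb Z_p[Z]$ \cite[Cor.~2.39]{BS}.
\end{enumerate}

\subsection{The framed period ring as a torsor}
For $B\in\cS$ consider the multiplicative group
\[G(B):=\{z\in B:\delta(z)=0,\ z^p\equiv1\bmod\txi\}.\]
It contains $q$. Let $\tau_i\in B/\txi$ be the image of $U_i^p\in R^{(1)}$.

\begin{lemma}\label{torsor}
Taking the images of $U_1,\dots,U_d$ defines a bijection
\[\Hom_\cS(\Ab,B)\cong\{u\in B^d:\delta(u_i)=0,\ u_i^p\equiv\tau_i\bmod\txi\}.\]
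In particular $G(B)^d$ acts simply transitively on this set if it is non-empty. It becomes non-empty after replacing $B$ by a cover.
\end{lemma}
\begin{proof}
Given such a $u$, the $u_i$ are units. By formal \'etaleness, the structure map $R^{(1)}\to B/\txi$ lifts uniquely to an $A$-algebra map $\Ao\to B$ with $U_i^p\mapsto u_i^p$. By (N2) it extends uniquely to $\Ab$ with $U_i\mapsto u_i$. To see that this is a $\delta$-map, regard $\delta$-structures as sections of $W_2\to W_1$. The two resulting maps $\Ab\to W_2(B/\fa^n)$ agree on $A[U^{\pm1}]$, and they agree modulo the nilpotent kernel of $W_2(B/\fa^n)\to B/\fa^n$. So they are equal, again by formal \'etaleness.

For the last assertion, lift $\tau_i$ to $\tilde\tau_i\in B$ and put $B'=B[Z]\{(Z_i^p-\tilde\tau_i)/\txi\}^\wedge$. By (P2) we only need to lift each point $B/\fa\to\kappa$, with $\kappa$ an algebraically closed field, to $B'$. Such a point lifts to a $\delta$-map $B\to W(\kappa)$, by the universal property of Witt vectors. This map sends $q$ to the Teichm\"uller element $1$, hence $\txi$ to $p$. It extends to $B'$ by sending $Z_i$ to the Teichm\"uller lift of the $p$-th root of the image of $\tau_i$ in $\kappa$.
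\end{proof}

Let $A_0=\bb Z_p[[q-1]]$. The functor $G$ is represented by $E:=A_0[Z]\{(Z^p-1)/[p]_q\}^\wedge$.

\begin{lemma}\label{basis}
We have $E=\hsum_{n\ge0}A_0e_n$, where
\[e_n:=q^{-n(n-1)/2}\,\frac{(Z-1)(Z-q)\cdots(Z-q^{n-1})}{[1]_q[2]_q\cdots[n]_q}.\]
\end{lemma}
\begin{proof}
By (P2), $E$ is complete and completely flat over the Noetherian ring $A_0$, hence flat. Up to a unit, the denominator of $e_n$ is $\prod_{r\ge1}\Phi_r^{\lfloor n/p^r\rfloor}$, where the cyclotomic polynomials $\Phi_r=\phi^{r-1}([p]_q)$ are distinct primes of the factorial ring $A_0$. Modulo $\Phi_r$, a product of $p^r$ consecutive factors $Z-q^l$ equals $Z^{p^r}-1=\phi^{r-1}(Z^p-1)$, which lies in $\Phi_rE$. So the numerator is divisible in $E$ by each $\Phi_r^{\lfloor n/p^r\rfloor}$. By flatness it is divisible by their product. Thus $e_n\in E$.

By (P2) and (P3), the reductions $(Z-1)^n/n!$ of the $e_n$ form a topological basis of $E/\mu$. The lemma follows by flatness and completeness.
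\end{proof}

The values of $e_n$ at the points $q^m\in G(A)$ are $e_n(q^m)=\mu^n\binom mn_q$. By induction on $m$, Pascal's rule for q-binomial coefficients gives Newton's formula $Y^m=\sum_n\binom mn_q(Y-1)\cdots(Y-q^{n-1})$. Substitute $Y=\gamma_i$ and use $\gamma_i-q^l=\mu(\partial_i-[l]_q)$. In multi-index notation we obtain, on any $N\in\qMIC(\Ab)$,
\begin{equation}\label{newton}
\gamma^m=\sum_{n\le m}e_n(q^m)\,\partial^{\pid n}\qquad(m\in\bb N^d).
\end{equation}

\subsection{Proof of Theorem \ref{crystals} for $\Ab$}
For $l\ge0$ put
\[\cD(l):=\Ab\widehat\otimes_{A_0}E^{\widehat\otimes ld}=\hsum_{n\in\bb N^{ld}}\Ab e_n.\]
This is an object of $\cS$ by (P1). A morphism $\cD(l)\to B$ is a tuple $(u,z_1,\dots,z_l)$ with $u\in\Hom_\cS(\Ab,B)$ and $z_1,\dots,z_l\in G(B)^d$. By Lemma \ref{torsor}, the rule $(u,z_1,\dots,z_l)\mapsto(u,uz_1,\dots,uz_1\cdots z_l)$ identifies $\cD(l)$ with the coproduct of $l+1$ copies of $\Ab$, and $\Ab$ covers the final object of the topos.

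So a crystal $\cF$ amounts to the finite projective module $N=\cF(\Ab)$ together with a descent datum. Write $p_1,p_2:\Ab\to\cD(1)$ for the two coprojections. A descent datum is a $p_2$-semi-linear map
\[\varepsilon:N\To N\otimes_{\Ab,p_1}\cD(1)=\hsum_{n\in\bb N^d}Ne_n\]
which is the identity on the diagonal and satisfies the cocycle condition over $\cD(2)$. As usual, these conditions force its linearisation to be invertible.

For $m\in\bb N^{ld}$, the tuple $(\id,q^m)$ defines a morphism $\ev_m:\cD(l)\to\Ab$. Together these give a map
\begin{equation}\label{inject}
N\otimes_{\Ab}\cD(l)\To\Map(\bb N^{ld},N),\qquad\sum_nv_ne_n\mapsto\Big(m\mapsto\sum_{n\le m}e_n(q^m)v_n\Big).
\end{equation}
It is injective, since it is triangular with diagonal entries $\mu^{|n|}$ and $N$ is $\mu$-torsion-free.

On the copies of $\Ab$, the morphism $\ev_m:\cD(1)\to\Ab$ restricts to $(\id,\gamma^m)$, and $\ev_{m,m'}:\cD(2)\to\Ab$ restricts to $(\id,\gamma^m,\gamma^{m+m'})$. By the injectivity of (\ref{inject}), an arbitrary map $\varepsilon:N\to\hsum_nNe_n$ is therefore a descent datum if and only if its specialisations $\varepsilon_m:N\to N$ are $\gamma^m$-semi-linear and satisfy
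\begin{equation}\label{monoid}
\varepsilon_0=\id,\qquad\varepsilon_m\varepsilon_{m'}=\varepsilon_{m+m'}.
\end{equation}
In that case $\varepsilon_m$ is the action of $\gamma^m$ on $\cF(\Ab)$. For the same reason, a linear map respects descent data if and only if it commutes with the $\gamma_i$.

Given a descent datum, write $\varepsilon(v)=\sum_nv_ne_n$. Specialising at $0$ and at the $i$-th unit vector $1_i$ gives $v_0=v$ and $\gamma_iv=v+\mu v_{1_i}$. Hence $N\in\qMIC(\Ab)$. Comparing the triangular systems (\ref{newton}) and (\ref{inject}) shows that $v_n=\partial^{\pid n}v$. These elements tend to $0$, so $N$ is quasi-nilpotent by Lemma \ref{nilp}.

Conversely, if $N\in\qMIC_\conv(\Ab)$, then
\begin{equation}\label{taylor}
\varepsilon(v):=\sum_{n\in\bb N^d}\partial^{\pid n}(v)\,e_n
\end{equation}
converges by Lemma \ref{nilp}. By (\ref{newton}) its specialisations are $\varepsilon_m=\gamma^m$, which are semi-linear and satisfy (\ref{monoid}). So $\varepsilon$ is a descent datum inducing the given q-connection.\qed

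\subsection{Proof of Theorem \ref{crystals} for $\Ao$}\label{ss33}
Let $\cF$ be a crystal, $H=\cF(\Ao)$ and $N=\cF(\Ab)=\bigoplus_jU^jH$. Since $(\gamma_i-1)H\subseteq H\cap\mu N=\mu H$, we have $H\in\qHIG(\Ao)$. By Theorem \ref{simpson} and the previous subsection, it is enough to prove that $H$ is quasi-nilpotent. Fix $i$. As $\partial_i^p-\partial_i$ is locally nilpotent on $H/\fa\subseteq N/\fa$, we must show that $\partial_i$ has no eigenvalue in $\bb F_p^\times$ on $H/\fa$.

Let $B=\Ab[Z]/(Z^p-1)$ with $\delta(Z)=0$, which is an object of $\cS$ by (P1). Let $z\in G(B)^d$ have $i$-th entry $Z$ and all other entries $1$. The two morphisms $\Ab\to B$ given by $U$ and $Uz$ agree on $\Ao$: by the proof of Lemma \ref{torsor}, the restriction to $\Ao$ depends only on the $p$-th powers of the coordinates. So the specialisation of (\ref{taylor}) at $z$ is the identity on $H$:
\[\sum_{n\ge0}\partial_i^{\pid n}(v)\,e_n(Z)=v\quad\text{in }N[Z]/(Z^p-1),\qquad v\in H.\]
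Now suppose that $v\in H/\fa$ is non-zero and that $\partial_iv=jv$ with $0\le j<p$. Modulo $\fa$ the left side is $\sum_{n\le j}\binom jn(Z-1)^nv=Z^jv$. Hence $j=0$.\qed

\section{Globalising via the pro-\'etale site}\label{s4}
Until further notice $\fX=\Spf R$. It remains to treat the first functor of (\ref{diagram}).

\begin{theorem}\label{proet}
Taking sections on $X_\infty$ is an equivalence $\BKF(\fX)\simeq\Rep_\Gamma^{<\mu}(\Ai)$.
\end{theorem}

We use the following facts from \cite[\S\S4--6]{Sch}.
\begin{enumerate}[(E1)]
\item Affinoid perfectoids $V$ form a basis of $X_{\text{pro\'et}}$. If $S=\widehat\roi_X^+(V)$, then $\widehat\roi_X^{\flat+}(V)=S^\flat$, and $H^j(V,\widehat\roi_X^{\flat+})$ is killed by $\fm^\flat$ for $j>0$.
\item The sheaves $\bb A$, $\bb A/p^n=W_n(\widehat\roi_X^{\flat+})$ and $\bb A/\xi_r=W_r(\widehat\roi_X^+)$ have sections $W(S^\flat)$, $W(S^\flat)/p^n$ and $W(S^\flat)/\xi_r$ on $V$. The sheaf $\bb A$ is $p$-adically complete. For $0\neq\varpi\in\fm^\flat$, the sheaf $\bb A/p^n$ is $[\varpi]$-torsion-free and $[\varpi]$-adically complete.
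\item $X_\infty\to X$ is a $\Gamma$-torsor, $X_\infty$ is affinoid perfectoid, and $\bb A(X_\infty\times\Gamma^l)$ is the ring of continuous maps $\Gamma^l\to\Ai$.
\end{enumerate}
The equality $R_\infty^\Gamma=R$, applied to all affine opens, gives $\nu_*(\bb A/\xi_r)=W_r(\roi_\fX)$. This is the structure sheaf of the affine formal scheme $\Spf W_r(R)$. Therefore an $\bb A$-module $\bb M$ is trivial modulo $\xi_r$ if and only if
\begin{equation}\label{trivsheaf}
\bb M/\xi_r\cong Q\otimes_{W_r(R)}\bb A/\xi_r\quad\text{for some finite projective $W_r(R)$-module $Q$.}
\end{equation}

\subsection{Small sheaves on the perfectoid cover}

\begin{lemma}\label{acyclic}
If $\bb M\in\BKF(\fX)$, then $\bb M|_{X_\infty}=M\otimes_{\Ai}\bb A$ for a finite projective $\Ai$-module $M$.
\end{lemma}
\begin{proof}
We work over $X_\infty$. Fix $n\ge1$ and put $\bb M_n=\bb M/p^n$. The Teichm\"uller coordinates of $\mu_n$ lie in $\fm^\flat$, and $\xi_n\equiv p^n\bmod\mu_n$. So there is $y=[\varpi]$, with $0\ne\varpi\in\fm^\flat$, such that $\xi_n\in(p^n,y^2)$. By (\ref{trivsheaf}), $\bb M_n/y^2$ comes from a finite projective $\Ai/(p^n,y^2)$-module, which we lift to a finite projective $\Ai/p^n$-module $M_n$. In particular $\bb M_n/y^2$ is a direct summand of an iterated extension of copies of $\widehat\roi_X^{\flat+}/\varpi^2$. By (E1) and $(\fm^\flat)^2=\fm^\flat$, the group $H^1(\bb M_n/y^2)$ is killed by $y$.

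For $l\ge1$ consider the diagram with exact rows
\[\xymatrix@R=0.5cm{
0\ar[r]&\bb M_n/y^2\ar[r]^-{y^{l+1}}\ar[d]^y&\bb M_n/y^{l+3}\ar[r]\ar[d]&\bb M_n/y^{l+1}\ar[r]\ar[d]&0\\
0\ar[r]&\bb M_n/y^2\ar[r]^-{y^l}&\bb M_n/y^{l+2}\ar[r]&\bb M_n/y^l\ar[r]&0.}\]
The left arrow is zero on $H^1$. So every section of $\bb M_n/y^{l+1}$ is congruent modulo $y^l$ to a section of $\bb M_n/y^{l+2}$. Iterating, every section of $\bb M_n/y^2$ is congruent modulo $y$ to a section of $\bb M_n=\varprojlim_l\bb M_n/y^l$.

By projectivity, $M_n\to H^0(\bb M_n/y)$ now lifts to $H^0(\bb M_n)$. The resulting map $M_n\otimes\bb A/p^n\to\bb M_n$ is an isomorphism modulo $y$. It is thus an isomorphism, both sides being $y$-torsion-free and $y$-adically complete. By (E2) it follows that $M_n=H^0(\bb M_n)$ and $M_{n+1}/p^n=M_n$. Hence $M=\varprojlim_nM_n$ is finite projective with $M/p^n=M_n$ \cite[Tag 0D4B]{Stacks}. The map $M\otimes\bb A\to\bb M$ is an isomorphism modulo every $p^n$, so it is an isomorphism.
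\end{proof}

\begin{proof}[Proof of Theorem \ref{proet}]
Let $\mathcal C$ be the category of $\bb A$-modules on $X_{\text{pro\'et}}$ which satisfy the conclusion of Lemma \ref{acyclic}. By (E3), a descent datum on $M\otimes_{\Ai}\bb A$ for the cover $X_\infty\to X$ is a continuous semi-linear $\Gamma$-action on $M$. So descent of sheaves gives an equivalence $\mathcal C\simeq\Rep_\Gamma(\Ai)$, $\bb M\mapsto M=\bb M(X_\infty)$.

By (E2) we have $H^0(X,\bb M/\xi_r)=(M/\xi_r)^\Gamma$. For a finite projective $W_r(R)$-module $Q$, maps $Q\otimes\bb A/\xi_r\to\bb M/\xi_r$ therefore correspond to equivariant maps $Q\otimes\Ai/\xi_r\to M/\xi_r$, and isomorphisms correspond to isomorphisms. By (\ref{trivsheaf}), $\bb M$ is trivial modulo $\xi_r$ if and only if $M$ is.

If this holds for $r=1$, then $\bb M$ is locally finite free: over an affine open of $\fX$ on which $Q$ is free, the base change of $M$ is free modulo $\xi$, hence free. Since $\BKF(\fX)\subseteq\mathcal C$ by Lemma \ref{acyclic}, the theorem follows.
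\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (i) consists of Theorems \ref{descent} and \ref{proet} together with (\ref{dictionary}). Part (ii) consists of Theorems \ref{simpson} and \ref{crystals}.

(iii): All the categories in (i) and (ii) are stable under $\phi^*$, by Lemma \ref{frob} and the identities $\phi(\mu)=\txi\mu$ and $\phi(\xi_{r+1})=\txi\xi_r$. All the functors are $A$-linear and commute with $\phi^*$. In each category the morphisms $M[1/\txi]\to M'[1/\txi]$ form the module $\Hom(M,M')[1/\txi]$. For modules this holds because they are finitely generated and $\txi$-torsion-free. For sheaves and crystals it follows by writing morphisms as an equaliser for the cover $X_\infty$, resp.\ $\Ab$. So the equivalences of (i) and (ii) carry Frobenius structures bijectively to Frobenius structures. By Lemma \ref{frob} the subscript $\conv$ may then be dropped.

(iv): Let $\fX$ be arbitrary and $\cF\in\CR(\fX^{(1)})$. Let $\Spf R\subseteq\fX$ be a small affine open, let $V$ be an affinoid perfectoid over its generic fibre, and put $S=\widehat\roi_X^+(V)$. The map
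\[R\To S=\bb A(V)/\xi\stackrel{\phi}{\To}\bb A(V)/\txi\]
induces an $A$-algebra map from $R^{(1)}$, making $\bb A(V)$ an object of the prismatic site. By the crystal property, $V\mapsto\cF(\bb A(V))$ restricts over each $V$ to $\cF(\bb A(V))\otimes_{\bb A(V)}\bb A$. It is therefore a sheaf on the basis of affinoid perfectoids. This construction uses no framing and is compatible with shrinking $\Spf R$. So it defines an $\bb A$-module $\bb M_\cF$ on $X_{\text{pro\'et}}$, compatibly with $\phi^*$.

Over a framed affine open, $\bb M_\cF$ belongs to $\mathcal C$ and
\[\bb M_\cF(X_\infty)=\cF(\Ai)=\cF(\Ao)\otimes_{\Ao}\Ai.\]
This identification commutes with the $\gamma_i$, hence with $\Gamma$ by continuity. So $\cF\mapsto\bb M_\cF$ is locally the composite of the functors in (\ref{diagram}). In particular it takes values in $\BKF(\fX)$.

Crystals and Breuil--Kisin--Fargues modules, with or without Frobenius structure, are sheaves subject to local conditions. They thus form stacks on $\fX_{\text{Zar}}$, and $\cF\mapsto\bb M_\cF$ is a morphism of stacks. On the basis of small affine opens it is fully faithful by (i) and (ii), and with Frobenius structures it is an equivalence by (iii). Hence the same holds over $\fX$.\qed

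\end{document}
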